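# Correlation Inequalities for Elliptical Distributions with Blocks of Any Dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

Split an elliptically distributed vector into two blocks, and require each block to fall in a symmetric convex set. In 1972, Das Gupta, Eaton, Olkin, Perlman, Savage and Sobel asked whether this event is least likely when the blocks are uncorrelated. They proved it when one block is a single coordinate. Royen's Gaussian correlation theorem answers the question for normal distributions and their scale mixtures, but not for distributions such as the uniform law on a sphere or a ball.

We prove the inequality for *every* elliptical distribution and all block dimensions when one set is an ellipsoid and the other is arbitrary. The result extends to any number of ellipsoids. When both sets are arbitrary, we prove the inequality for unimodal elliptical distributions whose cross-correlation has rank one. We also show that, for convex bodies and positive continuous densities, zero correlation is a strict local minimum. We do not settle the conjecture in full.

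## 1 Introduction

A statistician who runs two tests on the same data rarely knows how the test statistics are correlated. To control the chance of a false rejection, she needs to know which correlation is worst for her. We consider two properties that would answer this when the acceptance regions are convex and symmetric:

1. **The correlation inequality.** The probability that both tests accept is smallest when the two groups of statistics are uncorrelated.
2. **Monotonicity.** The correlation can be removed continuously, so that this probability never increases along the way.

Both properties hold for Gaussian statistics [15]. However, many statistics are normalized by the length of the data vector, and so are functions of a uniform point on a sphere. A Gaussian probability is an average over spheres of all radii, and an inequality between two averages need not hold radius by radius. The conjecture of [3] is that the correlation inequality does hold on every sphere, and hence for every elliptical distribution. In this paper we prove several cases of it, none of which restricts the dimension of either block.

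### 1.1 Limitations of our Results

We fall short of the full conjecture. Each theorem keeps one restriction: on the shape of one set, on the rank of the correlation, or on its size. The rank one theorem also assumes a unimodal density. The local theorem holds in a neighborhood that depends on the sets and on the density.

For ellipsoids, we prove monotonicity along a curve adapted to the ellipsoid. We do not claim it along the straight line, except when the ellipsoid is a ball in standardized coordinates.

Finally, uncorrelated blocks of a non-Gaussian elliptical vector are not independent. Our lower bound, like the conjectured one, is the probability under zero correlation. It is not the product of the marginal probabilities.

### 1.2 Our Model and Results

Let $(X,Y)\in\mathbb R^k\times\mathbb R^l$ be a linear image of a rotation invariant vector. Let $K\subset\mathbb R^k$ and $L\subset\mathbb R^l$ be symmetric convex sets. We hold the laws of $X$ and $Y$ fixed and vary their cross-correlation.

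First, we let both sets be arbitrary. We compute the second variation of $\Pr[X\in K,Y\in L]$ at zero correlation and show that it is positive definite (Theorem 1). The density need not be decreasing for this. We then show that if the density is decreasing and the cross-correlation has rank one, the probability increases with the strength of the correlation (Theorem 2).

Next, we prove our main result (Theorem 3). If $K$ is an ellipsoid, the correlation inequality holds for every elliptical distribution, every cross-correlation and every $L$. Under the hypotheses of Theorem 1, zero correlation is the only minimizer among nonsingular dispersion matrices.

Finally, we treat any number of ellipsoids (Theorem 4). This identifies the least favorable design for simultaneous tests based on ratios of quadratic forms with a common denominator.

### 1.3 Related Work

Two lines of research are relevant. The first concerns Gaussian vectors. Šidák [17] and Khatri [9] proved the inequality when one block is a single coordinate, and Khatri also treated cross-covariances of rank one. Pitt [13] settled the planar case. Schechtman, Schlumprecht and Zinn [16] treated two ellipsoids. Hargé [4] treated an ellipsoid and an arbitrary symmetric convex set, and Cordero-Erausquin [2] gave a second proof. Koldobsky and Montgomery-Smith [10] showed that independence is a local minimum. Royen [15] proved the Gaussian conjecture in full (see also [11]), and conditioning on the scale extends his theorem to scale mixtures of normals.

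The second line concerns general elliptical laws. Das Gupta et al. [3] proved the inequality and monotonicity when one block is a single coordinate. Joag-Dev, Perlman and Pitt [6] used a version of Plackett's identity [14] to compare elliptical probabilities. Passing from Gaussian measure to individual spheres can be a separate problem. For example, Mulgund [12] proved that the regular simplex is extremal for Gaussian maxima, and the corresponding statement on each sphere required a different argument, due to Jin, Li, Tan and Wang [5].

Theorems 1, 2 and 3 extend the Gaussian theorems of [10], [9] and [4] respectively. To our knowledge, the extensions do not appear in the published literature. Three ideas in the proofs are borrowed:

- The differential identity of Claim 4 is the elliptical form of Plackett's identity [6, 14].
- Using Anderson's theorem to determine the sign of such a derivative goes back to Jogdeo [7].
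- Removing correlation at rates adapted to the axes of the ellipsoid is Hargé's idea [4], which he carried out with a Gaussian semigroup. Kim and Milman [8] developed it further.

Our contribution is to make these arguments work when the conditional law of $Y$ given $X$ changes its shape with $|X|$, and when uncorrelated blocks remain dependent.

## 2 Model

Let $Z$ be a random vector in $\mathbb R^n$ whose law is invariant under orthogonal maps. We make no moment assumptions. For a positive semidefinite matrix $\Sigma$, the *elliptical law* $P_\Sigma$ is the law of $\Sigma^{1/2}Z$.

If $Z$ has density $f(|z|^2)$, we call $f$ the *generator*. The law is *unimodal* if $f$ is non-increasing. It is *regular* if $f$ is smooth on $[0,\infty)$ and has bounded support.

Write $n=k+l$ and

$$
\Sigma_\tau=\begin{pmatrix}\Sigma_{11}&\tau\Sigma_{12}\\ \tau\Sigma_{12}^\top&\Sigma_{22}\end{pmatrix},\qquad 0\le\tau\le1,
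$$

so that $\Sigma_1=\Sigma$. A *symmetric convex set* is a nonempty closed convex set $K$ with $K=-K$. It is a *body* if it is compact and has nonempty interior. An *ellipsoid* is a set $\{x:x^\top Ax\le1\}$ with $A$ positive semidefinite, so elliptic cylinders are included. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm.

**Definition 1 (Correlation inequality).** The correlation inequality holds for $(Z,\Sigma,K,L)$ if

$$
P_\Sigma(K\times L)\ \ge\ P_{\Sigma_0}(K\times L).
$$

**Definition 2 (Standard form).** For a $k\times l$ matrix $B$ with $\|B\|<1$, let

$$
\Sigma(B)=\begin{pmatrix}I&B\\B^\top&I\end{pmatrix}.
$$

For bounded measurable functions $a$ on $\mathbb R^k$ and $b$ on $\mathbb R^l$, let

$$
J_{a,b}(B)=\int a(x)\,b(y)\,dP_{\Sigma(B)}(x,y).
$$

We write $J_{K,L}$ when $a$ and $b$ are the indicators of $K$ and $L$.

The next two claims let us work in standard form and with regular laws.

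**Claim 1.** If $W$ has law $P_\Sigma$ and $M$ is an $n\times n$ matrix, then $MW$ has law $P_{M\Sigma M^\top}$. In particular, if $\Sigma$ is positive definite and $(X,Y)\sim P_\Sigma$, then $(\Sigma_{11}^{-1/2}X,\Sigma_{22}^{-1/2}Y)$ has law $P_{\Sigma(B)}$, where

$$
B=\Sigma_{11}^{-1/2}\Sigma_{12}\Sigma_{22}^{-1/2},\qquad \|B\|<1.
$$

**Claim 2.** For bounded continuous $\varphi$, the integral $\int\varphi\,dP_\Sigma$ is continuous in $\Sigma$, and is continuous under weak convergence of the law of $Z$. Every rotation invariant law is a weak limit of regular laws. Every unimodal law is a weak limit of regular unimodal laws.

*Proof of Claims 1 and 2.* See Appendices A.1 and A.2. ∎

## 3 Preliminaries

This section derives formulas for the change in probability as the cross-correlation varies.

### 3.1 Preliminaries on Convex Sets and Elliptical Densities

Call a function $u\ge0$ *symmetric unimodal* if it is even, integrable, and has convex superlevel sets.

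**Claim 3 (Anderson [1]).** Let $u$ be symmetric unimodal on $\mathbb R^d$, and let $b$ be bounded, even and log-concave. For every $m\in\mathbb R^d$, the function

$$
s\mapsto\int b(y)\,u(y-sm)\,dy
$$

is even, and is non-increasing on $[0,\infty)$.

*Proof.* Anderson's theorem is the case in which $b$ is the indicator of a symmetric convex set. Integrate it over the superlevel sets of $b$. ∎

For a generator $f$ and a function $F$ with $F'=-f/2$, define, for $w=(x,y)$,

$$
p_B(w)=\frac{f\big(w^\top\Sigma(B)^{-1}w\big)}{\sqrt{\det\Sigma(B)}},\qquad
q_B(w)=\frac{F\big(w^\top\Sigma(B)^{-1}w\big)}{\sqrt{\det\Sigma(B)}}.
$$

Then $p_B$ is the density of $P_{\Sigma(B)}$. For a regular law we take

$$
F(r)=\frac12\int_r^\infty f(s)\,ds.
$$

This $F$ is non-negative and non-increasing *whether or not $f$ is monotone*. That is why Anderson's theorem will apply to all elliptical laws.

**Claim 4.** Let $f$ be smooth, and let $B_t$ be a differentiable path with $\|B_t\|<1$. Then

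$$
\frac{\partial}{\partial t}p_{B_t}=\sum_{i,j}(\dot B_t)_{ij}\,\frac{\partial^2q_{B_t}}{\partial x_i\,\partial y_j}.
$$

*Proof.* See Appendix A.3. ∎

### 3.2 Conditioning on the First Block

Let $C=I-B^\top B$. The Schur complement formulas give

$$
w^\top\Sigma(B)^{-1}w=|x|^2+(y-B^\top x)^\top C^{-1}(y-B^\top x),\qquad\det\Sigma(B)=\det C.\tag{1}
$$

So the conditional law of $Y$ depends on $x$ in two ways, through its center $B^\top x$ and through $|x|^2$. We keep these apart by defining

$$
G_B(r,m)=\frac1{\sqrt{\det C}}\int b(y)\,F\big(r+(y-m)^\top C^{-1}(y-m)\big)\,dy
$$

for $r\ge0$ and $m\in\mathbb R^l$. The main lemma of this section shows that the derivative of $J_{a,b}$ involves only the gradient of $G_B$ in $m$.

**Lemma 1.** Let the law be regular. Let $a$ be smooth and bounded, and let $b$ be bounded, even and log-concave. Along any continuously differentiable path with $\|B_t\|<1$,

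$$
\frac d{dt}J_{a,b}(B_t)=\int\nabla a(x)^\top\dot B_t\,(\nabla_mG_{B_t})\big(|x|^2,B_t^\top x\big)\,dx.\tag{2}
$$

Moreover, $G_B(r,\cdot)$ is even, and

$$
-\,m\cdot\nabla_mG_B(r,m)\ \ge\ 0\qquad\text{for all }r\ge0,\ m\in\mathbb R^l.\tag{3}
$$

If the law is also unimodal, the left side of (3) is non-increasing in $r$.

*Proof.* Locally in $t$, the smooth functions $p_{B_t}$ and $q_{B_t}$ are supported in a fixed compact set. We may therefore differentiate under the integral, apply Claim 4, and integrate by parts in $x$:

$$
\frac d{dt}J_{a,b}(B_t)=-\int\nabla a(x)^\top\dot B_t\left(\int b(y)\,\nabla_yq_{B_t}(x,y)\,dy\right)dx.
$$

By (1), the inner integral equals $-(\nabla_mG_{B_t})(|x|^2,B_t^\top x)$. This proves (2).

For fixed $r$, the function $y\mapsto F(r+y^\top C^{-1}y)$ is symmetric unimodal. By Claim 3, $s\mapsto G_B(r,sm)$ is even, and is non-increasing for $s\ge0$. Differentiating at $s=1$ gives (3).

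Now suppose $f$ is non-increasing, and let $r<r'$. The function

$$
F(r+y^\top C^{-1}y)-F(r'+y^\top C^{-1}y)=\frac12\int_r^{r'}f(s+y^\top C^{-1}y)\,ds
$$

is a non-negative, non-increasing function of $y^\top C^{-1}y$ with bounded support. It is therefore symmetric unimodal. The same argument shows that (3) holds for $G_B(r,\cdot)-G_B(r',\cdot)$, which is the last assertion. ∎

### 3.3 Moments of the Boundary of a Convex Body

For a symmetric convex body $K$ with outer unit normal $\nu_K$, and a continuous function $\chi$, define the matrix

$$
M_K[\chi]=\int_{\partial K}\chi(|x|^2)\,\nu_K(x)\,x^\top\,dS(x).
$$

In dimension one, the integral is a sum over the two endpoints.

**Lemma 2.** If $\chi\ge0$, then $M_K[\chi]$ is symmetric and positive semidefinite. Also, $M_K[1]=\operatorname{vol}(K)\,I$.

*Proof.* The second assertion is the divergence theorem. For the first, we may assume that $\chi$ has bounded support, since $K$ is bounded. Put

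$$
u(x)=\frac12\int_{|x|^2}^\infty\chi(s)\,ds,\qquad h(m)=\int_Ku(x+m)\,dx.
$$

Then $u$ is symmetric unimodal and continuously differentiable, with $\nabla u(x)=-\chi(|x|^2)x$. The divergence theorem gives

$$
\nabla h(m)=\int_{\partial K}u(x+m)\,\nu_K(x)\,dS(x).
$$

Hence $h$ is twice continuously differentiable, and $\nabla^2h(0)=-M_K[\chi]$. By Claim 3, $h$ has a maximum at $0$. ∎

## 4 When Both Sets Are Arbitrary

There are two settings in which we need no assumption on the shape of either set. In the first the correlation is weak. In the second it has rank one.

### 4.1 Weak Correlation

**Theorem 1.** Let $K$ and $L$ be symmetric convex bodies, contained in centered balls of radii $R_K$ and $R_L$. Let the generator $f$ be continuous on $[0,\infty)$, and let $c$ be its minimum on $[0,R_K^2+R_L^2]$. As $B\to0$,

$$
J_{K,L}(B)-J_{K,L}(0)\ \ge\ \frac c2\operatorname{vol}(K)\operatorname{vol}(L)\,\|B\|_F^2-o(\|B\|_F^2).
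$$

In particular, if $c>0$, then $B=0$ is a strict local minimum.

*Proof.* Suppose first that $f$ is smooth. Apply Claim 4 along the path $\tau B$, and use the divergence theorem on $K$ and on $L$:

$$
J_{K,L}(B)-J_{K,L}(0)=\int_0^1\!\int_{\partial K}\!\int_{\partial L}\big(\nu_K^\top B\,\nu_L\big)\,q_{\tau B}(x,y)\,dS(y)\,dS(x)\,d\tau.\tag{4}
$$

Here we may take $F(r)=-\frac12\int_0^rf$. For fixed $B$, both sides then depend only on the values of $f$ on a bounded interval. The identity does not use the normalization of $f$, so it extends to continuous $f$ by uniform approximation.

We have

$$
w^\top\Sigma(\tau B)^{-1}w=|x|^2+|y|^2-2\tau\,x^\top By+O(\|B\|^2),\qquad \det\Sigma(\tau B)=1+O(\|B\|^2).
$$

Since $F$ is continuously differentiable, it follows that

$$
q_{\tau B}(x,y)=F(|x|^2+|y|^2)+\tau f(|x|^2+|y|^2)\,x^\top By+o(\|B\|),
$$

uniformly for $(x,y)\in K\times L$ and $\tau\in[0,1]$. The first term contributes nothing to (4), because it is even in $x$ while $\nu_K$ is odd. Therefore

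$$
J_{K,L}(B)-J_{K,L}(0)=\tfrac12H[f(r+s)]+o(\|B\|^2),
$$

where, for a continuous function $\psi(r,s)$ on $[0,R_K^2]\times[0,R_L^2]$,

$$
H[\psi]=\int_{\partial K}\!\int_{\partial L}\psi(|x|^2,|y|^2)\,\big(\nu_K^\top B\nu_L\big)\big(x^\top By\big)\,dS(y)\,dS(x).
$$

If $\psi(r,s)=\chi_1(r)\chi_2(s)$ with $\chi_1,\chi_2\ge0$, then Lemma 2 gives

$$
H[\psi]=\operatorname{tr}\big(B^\top M_K[\chi_1]\,B\,M_L[\chi_2]\big)\ge0.
$$

Every non-negative continuous function on a rectangle is a uniform limit of sums of such products, for instance its Bernstein polynomials. So $H[\psi]\ge0$ whenever $\psi\ge0$. Taking $\psi=f(r+s)-c$ gives

$$
H[f(r+s)]\ \ge\ c\,H[1]=c\operatorname{vol}(K)\operatorname{vol}(L)\,\|B\|_F^2.\qquad∎
$$

### 4.2 Correlation of Rank One

**Theorem 2.** Let the law of $Z$ be unimodal, and let $\Sigma_{12}$ have rank at most one. For all symmetric convex sets $K$ and $L$, the function $\tau\mapsto P_{\Sigma_\tau}(K\times L)$ is non-decreasing on $[0,1]$. In particular, the correlation inequality holds.

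*Proof.* First let the law be regular and unimodal. Let $a$ and $b$ be smooth, bounded, even and log-concave. Consider the path $B_\tau=\tau e_1e_1^\top$ for $0<\tau<1$, where $e_1$ denotes the first coordinate vector of either space. Fix $\tau$, and set

$$
g(s,r)=-\frac{\partial G_{B_\tau}}{\partial m_1}(r,\tau se_1).
$$

By Lemma 1, $g$ is odd in $s$, and for $s>0$ it is non-negative and non-increasing in $r$. It vanishes for all $s$ once $r$ is beyond the support of $F$. Formula (2) reads

$$
\frac d{d\tau}J_{a,b}(B_\tau)=-\int\frac{\partial a}{\partial x_1}(x)\,g(x_1,|x|^2)\,dx.\tag{5}
$$

Write $x=(x_1,x')$, and define

$$
u_s(x)=\mathbf 1\{|x_1|\le s\}\,g(s,s^2+|x'|^2),\qquad U(x)=\int_0^\infty u_s(x)\,ds.
$$

Each $u_s$ is symmetric unimodal, since its nonempty superlevel sets are products of a centered interval and a centered ball. By Claim 3, the function

$$
h(\theta)=\int a(x+\theta e_1)\,U(x)\,dx
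$$

has a maximum at $\theta=0$. The function $U$ has compact support. Because $g$ is odd in its first argument, $\partial U/\partial x_1=-g(x_1,|x|^2)$. Integrating by parts gives

$$
0\ \ge\ h''(0)=\int\frac{\partial^2a}{\partial x_1^2}\,U\,dx=\int\frac{\partial a}{\partial x_1}(x)\,g(x_1,|x|^2)\,dx.
$$

Hence (5) is non-negative.

Now let $\Sigma$ be positive definite, with $\Sigma_{12}$ of rank at most one. Claim 1, followed by an orthogonal change of coordinates in each block, turns $\Sigma_\tau$ into $\Sigma(\tau\beta e_1e_1^\top)$ for some $0\le\beta<1$. These changes preserve our hypotheses on $a$ and $b$. So

$$
\tau\mapsto\int a(x)\,b(y)\,dP_{\Sigma_\tau}
$$

is non-decreasing. By Claim 2, this remains true for all unimodal laws. It also remains true for singular $\Sigma$, which we approximate by $\Sigma+\epsilon I$.

Finally, let $a$ be the convolution of $e^{-j\operatorname{dist}(\cdot,K)}$ with the $N(0,\delta I)$ density. This function is smooth, bounded and even. It is log-concave because convolution preserves log-concavity. Define $b$ from $L$ in the same way. Let $\delta\to0$ and then $j\to\infty$. The theorem follows by bounded convergence. ∎

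## 5 The Single Ellipsoid Case

We now let the elliptical law and the cross-correlation be arbitrary, and take $K$ to be an ellipsoid.

### 5.1 A monotone path always exists

Inequality (3) controls the gradient of $G_B$ only in the direction $B^\top x$, while formula (2) needs it in the direction $\dot B^\top\nabla a(x)$. For the ellipsoid $\{x^\top Ax\le1\}$, the normal at $x$ is parallel to $Ax$. Choosing $\dot B=-A^{-1}B$ therefore makes the two directions parallel at every $x$. The integrand in (2) then has a sign at each point, so its dependence on $|x|^2$ does not matter.

**Lemma 3.** Let $Z$ be any rotation invariant vector, let $A$ be positive definite, and let $\|B\|<1$. Put

$$
B_t=e^{-tA^{-1}}B,\qquad t\ge0.
$$

Let $a(x)=\alpha(x^\top Ax)$, where $\alpha$ is smooth, bounded and non-increasing. Let $b$ be bounded, continuous, even and log-concave. Then $J_{a,b}(B_t)$ is non-increasing in $t$, and converges to $J_{a,b}(0)$ as $t\to\infty$.

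*Proof.* We have $\|B_t\|\le e^{-t/\|A\|}\|B\|$. So the path stays in the region $\|B_t\|<1$ and tends to $0$. The assertion about the limit follows from Claim 2.

Suppose first that the law is regular. Since $\dot B_t=-A^{-1}B_t$,

$$
\nabla a(x)^\top\dot B_t=-2\alpha'(x^\top Ax)\,x^\top AA^{-1}B_t=-2\alpha'(x^\top Ax)\,(B_t^\top x)^\top.
$$

Substituting in (2) gives

$$
\frac d{dt}J_{a,b}(B_t)=2\int\big(-\alpha'(x^\top Ax)\big)\,\Big[m\cdot\nabla_mG_{B_t}(|x|^2,m)\Big]_{m=B_t^\top x}\,dx.
$$

The first factor in the integrand is non-negative, and the second is non-positive by (3). Hence $J_{a,b}(B_t)\ge J_{a,b}(B_{t'})$ for $t\le t'$. By Claim 2, this inequality passes from regular laws to all rotation invariant laws. ∎

### 5.2 The correlation inequality holds

**Theorem 3.** Let $Z$ be any rotation invariant vector in $\mathbb R^{k+l}$, and let $\Sigma$ be positive semidefinite. For every ellipsoid $E\subset\mathbb R^k$ and every symmetric convex set $L\subset\mathbb R^l$,

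$$
P_\Sigma(E\times L)\ \ge\ P_{\Sigma_0}(E\times L).
$$

*Proof.* Write $E=\{x^\top Ax\le1\}$. For $\alpha$ and $b$ as in Lemma 3, we claim that

$$
\int\alpha(x^\top Ax)\,b(y)\,dP_\Sigma\ \ge\ \int\alpha(x^\top Ax)\,b(y)\,dP_{\Sigma_0}.\tag{6}
$$

If $\Sigma$ and $A$ are positive definite, pass to standard form using Claim 1. This replaces $A$ by $\Sigma_{11}^{1/2}A\Sigma_{11}^{1/2}$ and $b$ by $b\circ\Sigma_{22}^{1/2}$. Then (6) is the inequality $J_{a,b}(B)\ge J_{a,b}(0)$ of Lemma 3. In general, apply this case to $\Sigma+\epsilon I$ and $A+\epsilon I$. Write both sides as expectations over $Z$ and let $\epsilon\to0$ by bounded convergence.

Now choose smooth non-increasing functions $\alpha_j$ that equal $1$ on $(-\infty,1]$ and $0$ on $[1+1/j,\infty)$. Put $b_j=e^{-j\operatorname{dist}(\cdot,L)}$. The products $\alpha_j(x^\top Ax)\,b_j(y)$ lie in $[0,1]$ and converge pointwise to the indicator of $E\times L$. Letting $j\to\infty$ in (6) proves the theorem. ∎

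### 5.3 The minimizer is unique

**Corollary 1.** Suppose the generator is continuous and strictly positive. Let $E$ be a bounded ellipsoid, $L$ a symmetric convex body, and $\Sigma$ positive definite. If $\Sigma_{12}\ne0$, the inequality of Theorem 3 is strict.

*Proof.* Pass to standard form, so that $B\ne0$ and $A$ is positive definite. The path $B_t$ does not depend on $\alpha$ or $b$. Applying Lemma 3 to $\alpha_j$ and $b_j$, and letting $j\to\infty$, therefore gives $J_{E,L}(B)\ge J_{E,L}(B_t)$ for every $t$. The matrices $B_t$ are nonzero and tend to $0$. By Theorem 1, $J_{E,L}(B_t)>J_{E,L}(0)$ for large $t$. ∎

The proof uses positivity of the generator only on the interval named in Theorem 1.

## 6 The Multiple Ellipsoid Case

Because the second set in Theorem 3 is arbitrary, the theorem can be applied repeatedly.

### 6.1 Uncorrelated blocks are least favorable

**Theorem 4.** Let $Z$ be any rotation invariant vector in $\mathbb R^{k_1}\times\dots\times\mathbb R^{k_m}\times\mathbb R^l$. Let $E_i\subset\mathbb R^{k_i}$ be ellipsoids, and let $L\subset\mathbb R^l$ be a symmetric convex set. For positive semidefinite $\Sigma$, let $\Sigma^{\rm diag}$ be the matrix obtained by setting all off-diagonal blocks to zero. Then

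$$
P_\Sigma(E_1\times\dots\times E_m\times L)\ \ge\ P_{\Sigma^{\rm diag}}(E_1\times\dots\times E_m\times L).
$$

*Proof.* For $i=1,\dots,m$ in turn, apply Theorem 3 with the ellipsoid $E_i$, taking the product of all the other sets as the symmetric convex set. Step $i$ sets the off-diagonal blocks in row $i$ and column $i$ to zero. It preserves positive semidefiniteness, leaves the other blocks unchanged, and does not increase the probability. After $m$ steps the matrix is $\Sigma^{\rm diag}$. ∎

### 6.2 Orthogonal designs are least favorable on the sphere

**Corollary 2.** Let $\Theta$ be uniform on the unit sphere of $\mathbb R^N$. Let $A_1,\dots,A_m$ be positive semidefinite $N\times N$ matrices of ranks $k_1,\dots,k_m$. Let $L$ be a symmetric convex subset of an $l$-dimensional subspace $V$, and suppose $k_1+\dots+k_m+l\le N$.

Choose orthogonal matrices $O_i$ such that $V$ and the ranges of the matrices $\tilde A_i=O_iA_iO_i^\top$ are mutually orthogonal. Then, for all $c_1,\dots,c_m>0$,

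$$
\Pr\big[\Theta^\top A_i\Theta\le c_i\ \forall i,\ \Pi_V\Theta\in L\big]\ \ge\ \Pr\big[\Theta^\top\tilde A_i\Theta\le c_i\ \forall i,\ \Pi_V\Theta\in L\big],
$$

where $\Pi_V$ is the orthogonal projection onto $V$.

*Proof.* Write $A_i=M_i^\top M_i$, where $M_i$ has $k_i$ rows. Stack the $M_i$ and an orthonormal basis of $V$ into an $n\times N$ matrix $M$, where $n=\sum_ik_i+l\le N$.

By the polar decomposition, $M=(MM^\top)^{1/2}Q$, where $Q$ has orthonormal rows. So $M\Theta$ has law $P_{MM^\top}$, with $Z$ the vector of the first $n$ coordinates of $\Theta$. Replacing each $M_i$ by $M_iO_i^\top$ replaces $MM^\top$ by its block diagonal part. Apply Theorem 4, taking $E_i$ to be the ball of radius $\sqrt{c_i}$. ∎

For example, let $\varepsilon$ be a rotation invariant error vector with no atom at zero, and consider the statistics $\varepsilon^\top A_i\varepsilon/\varepsilon^\top\varepsilon$. When the $A_i$ are projections, these are the null $R^2$ statistics of $m$ groups of regressors. Taking $V=\{0\}$ shows that simultaneous critical values computed for mutually orthogonal groups are valid for every design with the same ranks. The bound is attained by the orthogonal design.

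## 7 Conclusion

We have proved the elliptical correlation conjecture, for every radial law and in every dimension, when one of the two sets is an ellipsoid. For two arbitrary sets, we have proved it near zero correlation for positive continuous densities, and for correlations of rank one under unimodal laws.

These results leave open the case of two arbitrary sets and an arbitrary correlation. Our path works because the normal to an ellipsoid is a linear function of position, which gives the integrand in (2) a sign at every point. For a general set the integrand can take both signs, and a proof along these lines would have to account for the cancellation.

## A Omitted Proofs

### A.1 Proof of Claim 1

The polar decomposition gives $M\Sigma^{1/2}=(M\Sigma M^\top)^{1/2}O$ for some orthogonal matrix $O$, and $OZ$ has the same law as $Z$. For the second assertion, take $M=\operatorname{diag}(\Sigma_{11}^{-1/2},\Sigma_{22}^{-1/2})$. The matrix $\Sigma(B)$ is positive definite exactly when $\|B\|<1$.

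### A.2 Proof of Claim 2

The integral equals $\mathbb E\,\varphi(\Sigma^{1/2}Z)$. Continuity in $\Sigma$ follows from continuity of the matrix square root and bounded convergence. Continuity in the law of $Z$ is the definition of weak convergence.

A rotation invariant vector has the law of $R\Theta$, where $R\ge0$ is independent of the uniform direction $\Theta$. The law of $R$ is a weak limit of laws with smooth densities compactly supported in $(0,\infty)$. Each of these gives a regular generator.

If $f$ is non-increasing, integrating over its superlevel sets expresses the law of $Z$ as a mixture of uniform laws on centered balls. It is therefore a weak limit of finite mixtures of such laws. Each uniform law on a ball is in turn a total variation limit of laws with smooth, non-increasing generators of bounded support.

### A.3 Proof of Claim 4

Write $\Sigma=\Sigma(B_t)$ and $v=\Sigma^{-1}w$, and evaluate $f$ and $f'$ at $w^\top\Sigma^{-1}w$. Differentiating the determinant and the inverse gives

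$$
\frac{\partial p}{\partial t}=-\frac{\frac12f\operatorname{tr}(\Sigma^{-1}\dot\Sigma)+f'\,v^\top\dot\Sigma v}{\sqrt{\det\Sigma}}.
$$

Since $F'=-f/2$,

$$
\nabla q=-\frac{f\,v}{\sqrt{\det\Sigma}},\qquad\nabla^2q=-\frac{f\,\Sigma^{-1}+2f'\,vv^\top}{\sqrt{\det\Sigma}}.
$$

Hence $\partial p/\partial t=\frac12\operatorname{tr}(\dot\Sigma\,\nabla^2q)$. The diagonal blocks of $\dot\Sigma$ vanish, and its off-diagonal blocks are $\dot B_t$ and $\dot B_t^\top$. This gives the stated formula.
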